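\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fe}{\mathfrak e}
\newcommand{\va}{\mathbf a}
\newcommand{\sD}{\mathsf D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sE}{\mathsf E}
\newcommand{\ls}{\lesssim}
\newcommand{\vt}{\vartheta}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
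\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title{From the Pauli-Fierz Hamiltonian to the Maxwell-Schr\"odinger Equations:\\ the Optimal Range of the Ultraviolet Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study $N$ bosons coupled with strength $N^{-1/2}$ to the quantized electromagnetic field with ultraviolet cutoff $\Lambda$. Leopold and Pickl showed that the reduced density matrix of the charges and the reduced energy matrix of the photons follow the Maxwell-Schr\"odinger equations. Their estimate requires $\Lambda\ls(\log N)^{1/4}$. We prove this convergence for all $\Lambda=o(N^{4/3})$, for regular classical solutions and condensed initial states with the correct renormalized mean energy. In particular, we obtain the Maxwell-Schr\"odinger system without cutoff. The range is optimal: if $\Lambda\gtrsim N^{4/3}$, the convergence fails for all initial states whose energy does not exceed that of a product state. The proof combines a renormalized modulated energy with a transport inequality for the field.
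\end{abstract}

\noindent\textbf{MSC class:} 35Q40, 81V10, 81V73, 82C10

\section{Setting of the problem}

Non-relativistic quantum electrodynamics is defined with an ultraviolet cutoff, whereas the classical Maxwell-Schr\"odinger system needs none. In a mean-field limit each single charge is weakly coupled to the field, so one may try to remove the cutoff as the particle number grows. This paper determines how fast that can be done.

Let $\mathfrak h=L^2(\R^3)\otimes\mathbb C^2$, let $\mathcal F_p$ be the bosonic Fock space over $\mathfrak h$ with vacuum $\Omega$, and let $\mathcal H^{(N)}=L^2_s(\R^{3N})\otimes\mathcal F_p$. We consider $\Psi_{N,t}=e^{-itH_N}\Psi_{N,0}$, where
\[
H_N=\sum_{j=1}^N\big(-i\nabla_j-N^{-1/2}\hat A(x_j)\big)^2+\frac1N\sum_{j<k}v(x_j-x_k)+H_f ,
\]
$H_f=d\Gamma(|k|)$ and, for $\Lambda\geq1$ and real transverse polarization vectors $\boldsymbol\epsilon_\lambda$,
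\[
\hat A(x)=(2\pi)^{-3/2}\sum_{\lambda=1,2}\int_{|k|\le\Lambda}\frac{d^3k}{\sqrt{2|k|}}\,\boldsymbol\epsilon_\lambda(k)\big(e^{ikx}a(k,\lambda)+e^{-ikx}a^*(k,\lambda)\big).
\]
We assume:
\begin{itemize}
\item[(A1)] $v\in L^2(\R^3)+L^\infty(\R^3)$ is even and nonnegative.
\end{itemize}
Then $H_N$ is self-adjoint on the domain of $-\sum_j\Delta_j+H_f$ \cite{Hi,Ma}.

Let $F_K$ denote the restriction of $F$ to wave numbers $|k|\le K$, with $F_\infty=F$. For $K\in\{\Lambda,\infty\}$ the Maxwell-Schr\"odinger system for real divergence-free fields $A,E$ is
\begin{equation}\label{MS}
\begin{cases}
i\partial_t\varphi=h\varphi,& h=(-i\nabla-A_K)^2+v*\rho,\quad\rho=|\varphi|^2,\\
\partial_tA=-E,\\
\partial_tE=-\Delta A-P^\perp j_K,\quad& j=2\Re\,\bar\varphi(-i\nabla-A_K)\varphi ,
\end{cases}
\end{equation}
where $P^\perp$ projects onto divergence-free fields. The choice $K=\Lambda$ is the system of \cite{LP}, and $K=\infty$ describes point charges. The mode functions and the conserved energy are
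\begin{gather*}
u_t(k,\lambda)=|k|^{1/2}\alpha_t(k,\lambda)=2^{-1/2}\boldsymbol\epsilon_\lambda(k)\cdot\big(|k|\tilde A(k,t)-i\tilde E(k,t)\big),\\
\mathcal E_M=\|(-i\nabla-A_K)\varphi\|^2+\tfrac12\av{\rho,v*\rho}+\|u\|^2 .
\end{gather*}
Here $\tilde A,\tilde E$ are unitary Fourier transforms. We compare $\Psi_{N,t}$ with $\varphi_t^{\otimes N}\otimes W(\sqrt N\alpha_t)\Omega$, where $W(f)=\exp(a^*(f)-a(f))$.

\section{Main result}

As in \cite{LP}, let $\gamma^{(1,0)}_{N,t}$ be the one-particle reduced density matrix of the charges, of trace one, and let $\gamma^{(0,1)}_{N,t}$ be the operator on $\mathfrak h$ with kernel
\[
N^{-1}|k|^{1/2}|k'|^{1/2}\av{\Psi_{N,t},a^*(k',\lambda')a(k,\lambda)\Psi_{N,t}} .
\]
With $\xi_t=W^*(\sqrt N\alpha_t)\Psi_{N,t}$ we set
\[
\beta^a(t)=1-\av{\varphi_t,\gamma^{(1,0)}_{N,t}\varphi_t},\qquad\beta^b(t)=N^{-1}\av{\xi_t,H_f\xi_t}.
\]

\begin{definition}
A solution of \eqref{MS} is regular on $[0,T]$ if $\|\varphi_0\|=1$, $\alpha_0\in\mathfrak h$ and $(\varphi,A,E)\in C([0,T];H^4\oplus H^3\oplus H^2)$.
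\end{definition}

For $K=\infty$ and $v=(4\pi|x|)^{-1}$, every datum in $H^4\oplus H^3\oplus H^2$ has a unique global solution that is continuous in this space \cite[Theorems 1.1 and 1.2]{NW}.

We shall subtract the self-energy per particle
\[
\Sigma=\frac{\Lambda^2}{4\pi^2N}-c_*\frac{\Lambda^2}{N^2},\qquad c_*=\frac1{2(2\pi)^6}\int_{|k|,|l|\le1}\frac{1+(k\cdot l)^2|k|^{-2}|l|^{-2}}{|k|\,|l|\,|k+l|^2}\,d^3k\,d^3l .
\]
The small parameter is
\[
\delta=\frac{\Lambda^{3/4}}N,\qquad\delta_K=\begin{cases}\delta&\text{if }K=\Lambda,\\ \delta+\Lambda^{-2}&\text{if }K=\infty.\end{cases}
\]

\begin{theorem}\label{thm1}
Let $v$ satisfy (A1), let $\delta\le\bar\delta$ for some constant $\bar\delta$, and let $(\varphi,A,E)$ be a regular solution of \eqref{MS} on $[0,T]$. There is a constant $C$, depending only on $T$, $v$, $\bar\delta$ and the norm of the solution in $C([0,T];H^4\oplus H^3\oplus H^2)$, such that the following holds for $0\le t\le T$.
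\begin{itemize}
\item[(i)] For normalized $\Psi_{N,0}\in\mathcal D(H_N^{1/2})$ let
\[
a_N=\Tr\big|\gamma^{(1,0)}_{N,0}-\kb{\varphi_0}{\varphi_0}\big|,\quad b_N=\beta^b(0),\quad c_N=\big(N^{-1}\av{\Psi_{N,0},H_N\Psi_{N,0}}-\Sigma-\mathcal E_M\big)_+
\]
and $d_N=a_N+b_N+\sqrt{b_N}+c_N+\delta_K$. Then $\beta^a(t)+\beta^b(t)\le Cd_N$ and
\begin{equation}\label{conv}
\Tr\big|\gamma^{(1,0)}_{N,t}-\kb{\varphi_t}{\varphi_t}\big|+\Tr\big|\gamma^{(0,1)}_{N,t}-\kb{u_t}{u_t}\big|\le C\big(\sqrt{d_N}+d_N\big).
\end{equation}
\item[(ii)] There are initial states with $d_N\le C\delta_K$ whose norm distance from $\varphi_0^{\otimes N}\otimes W(\sqrt N\alpha_0)\Omega$ is at most $C\sqrt\delta$.
\item[(iii)] For $\Psi_{N,0}=\varphi_0^{\otimes N}\otimes W(\sqrt N\alpha_0)\Omega$ one has $d_N\le C(\delta_K+\Lambda^2/N^2)$, and moreover
\[
\Tr\big|\gamma^{(1,0)}_{N,t}-\kb{\varphi_t}{\varphi_t}\big|\le C\sqrt{\delta_K}.
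\]
\end{itemize}
\end{theorem}

Thus the system without cutoff arises whenever $1\ll\Lambda\ll N^{4/3}$. Larger cutoffs are excluded by the next result.

\begin{theorem}\label{thm2}
Let $v$ satisfy (A1) and let $\Lambda=\Lambda_N$ with $\liminf\Lambda N^{-4/3}>0$. Let $\Psi_{N,0}\in\mathcal D(H_N^{1/2})$ be normalized and such that, for some constant $C$,
\begin{equation}\label{enhyp}
N^{-1}\av{\Psi_{N,0},H_N\Psi_{N,0}}\le\frac{\Lambda^2}{4\pi^2N}+C\frac{\Lambda^2}{N^2}.
\end{equation}
Then, for every $T>0$ and all continuous curves $\varphi_t\in L^2(\R^3)$, $u_t\in\mathfrak h$ with $\|\varphi_t\|=1$,
\[
\liminf_{N\to\infty}\int_0^T\Big(\Tr\big|\gamma^{(1,0)}_{N,t}-\kb{\varphi_t}{\varphi_t}\big|+\Tr\big|\gamma^{(0,1)}_{N,t}-\kb{u_t}{u_t}\big|\Big)dt>0 .
\]
\end{theorem}

\begin{remark}
Condition \eqref{enhyp} holds for product states and for all sequences with bounded $c_N$. The obstruction found in the proof is that photons with $|k|\geq\Lambda/2$ carry an energy of order at least $N$.
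\end{remark}

\begin{remark}
The main theorem of \cite{LP} assumes $\|(N^{-1}H_N-\mathcal E_M)\Psi_{N,0}\|\to0$. This implies our one-sided condition $c_N\to0$. On the other hand, \cite{LP} only needs solutions in $H^2\oplus H^2\oplus H^1$. We use the additional derivatives to make the constants independent of $\Lambda$.
\end{remark}

\begin{remark}
Two finer questions are not settled here: whether $\gamma^{(0,1)}_{N,t}$ converges for exact product states when $N\ls\Lambda\ll N^{4/3}$, and whether $\gamma^{(1,0)}_{N,t}$ alone converges when $\Lambda\gtrsim N^{4/3}$. We do not claim that the rate in \eqref{conv} is optimal.
\end{remark}

\section{Comparison with the literature}

Leopold and Pickl \cite{LP} extended the counting method of \cite{Pi} to the present model. For product states their error is $N^{-1/2}\Lambda^2\exp(\Lambda^4\int_0^tC(s)ds)$. Falconi and Leopold \cite{FL} included soft photons. Leopold \cite{Le} treated fermions, with a hypothesis on the mean energy in place of its variance. The classical limit for a fixed number of charges is studied in \cite{AFH,JL}. All these works lead to equations for extended charges, and we know of no earlier result that allows $\Lambda$ to grow like a power of $N$.

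Mean-field limits without cutoff are known for the Nelson and Fr\"ohlich models \cite{AF,FLLM,LMS}, where the coupling is linear and the Gross transformation is available. The Pauli-Fierz self-energy for large $\Lambda$ was studied by Lieb and Loss \cite{LL}, and recently by Futakuchi \cite{Fu}, who also estimates the particle energy for each field configuration separately.

Our proof borrows from several sources. Modulated energies were used for singular limits by Brenier \cite{Br}; see \cite{BP} for the Maxwell-Schr\"odinger system and \cite{LNS} for related estimates on bosonic fluctuations. The exponential transformation is due to Hairer and Labb\'e \cite{HL} and was applied to the form of the Anderson Hamiltonian in \cite{GUZ,MZ}. The splitting of a field into a Gaussian sample and a shift of finite energy is in the spirit of Barashkov and Gubinelli \cite{BG}. We obtain it from Talagrand's coupling \cite{Ta} and the inequality of Gross \cite{Gr}.

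\section{Notations}

We write $X\ls Y$ or $X=O(Y)$ for bounds with constants independent of $N$, $\Lambda$ and the many-body state. Statements involving a parameter $\vt\in(0,1)$ hold for every $\vt$ and $N\geq N_\vt$, with constants $c_\vt,C_\vt>0$. The norm $\|\cdot\|$ is a Hilbert space norm, $B_r$ is the open ball of radius $r$ around $0$, and $D_b=-i\nabla-b$. We put $p=\kb{\varphi_t}{\varphi_t}$, $q=1-p$ and $\gamma=\gamma^{(1,0)}_{N,t}$. For an operator on one or two charges, possibly depending on the field, $\av O$ is its expectation in $\xi_t$, taken on the first one or two charges. Moreover,
\[
\|F\|_-=\inf\{\|F'\|_{L^6(B_2)}+\|F''\|_{L^6(B_2)}:F=F'+\dv F''\text{ on }B_2\}.
\]
We fix an even $0\le\chi\in C_c^\infty(B_{9/10})$ such that the translates $\chi_n=\chi(\cdot-n)$, $n\in\mathbb Z^3$, satisfy $\sum_n\chi_n^2=1$. Then $\chi=1$ on $B_{1/10}$.

\section{Organization of the proof}

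\begin{itemize}
\item[(a)] In Section \ref{sec:func} we supplement $\beta^a$ and $\beta^b$ by a modulated energy $\beta^c$. We also define a factor $\Theta$ that describes how a charge responds to short-scale fluctuations of $\hat A^2$.
\item[(b)] In Section \ref{sec:prel} we write the field of any state as a vacuum sample plus a shift controlled by $\beta^b$. The shift is kept inside the covariant derivative, so it need not be small.
\item[(c)] In Section \ref{sec:time} we bound $\beta^c$ from below and control the time derivative of a dressed version of it.
\item[(d)] Initial states are treated in Section \ref{sec:init}, and the theorems are proved in Sections \ref{sec:p1} and \ref{sec:p2}. Gaussian estimates are collected in the Appendix.
\end{itemize}
Up to Section \ref{sec:p1} we assume $\delta\le\bar\delta$ and that $N$ is large. For bounded $N$, Theorem \ref{thm1} is trivial, because $\delta\geq1/N$ and $\beta^b\le2N^{-1}\av{\Psi_{N,t},H_N\Psi_{N,t}}+2\|u_t\|^2\ls1+c_N$. When we differentiate in time we take $\Psi_{N,0}\in\mathcal D(H_N)$. This is no restriction, since all quantities in both theorems are continuous in the form norm, uniformly in time.

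\section{The counting functional}\label{sec:func}

Identify $\mathfrak h$ with the complexified space of real divergence-free $L^2$ fields and let $\omega=\sqrt{-\Delta}$. Choose a real orthonormal basis $(\mathbf e_\nu)$ such that $\mathbf e_\nu$ has wave numbers $\omega_\nu\le|k|<2\omega_\nu$, with $\omega_\nu\in2^{\mathbb Z}\Lambda$. Then $\mathcal F_p\cong L^2(\R^{\mathbb N},\mu)$, where $\mu$ is the standard Gaussian measure, $a(\mathbf e_\nu)=\partial_\nu$, and $a(\mathbf e_\nu)+a^*(\mathbf e_\nu)$ is the coordinate $\sigma_\nu$. The operator $\cA=N^{-1/2}\hat A$ is multiplication by the part $|k|\le\Lambda$ of
\[
\cA_\infty=N^{-1/2}\sum_\nu\sigma_\nu(2\omega)^{-1/2}\mathbf e_\nu .
\]
For almost every $\sigma$, $\cA$ is a smooth divergence-free field. With the gradient $\sD\xi=\sum_\nu(\partial_\nu\xi)\,\omega^{1/2}\mathbf e_\nu$ we have
\begin{equation}\label{dirichlet}
\av{\xi,H_f\xi}=\|\sD\xi\|^2\geq\sum_\nu\omega_\nu\|\partial_\nu\xi\|^2 .
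\end{equation}
For a normalized state $\xi$, we regard $\|\xi(\cdot,x_2,\dots,x_N,\sigma)\|^2$ as a probability density with expectation $\EE$. We call the normalized function $\psi\propto\xi(\cdot,x_2,\dots,x_N,\sigma)$ the \emph{slice} of $\xi$. Thus $\av O=\EE\av{\psi,O\psi}$ and $\beta^a=\EE\|q\psi\|^2$.

Since $j\in C([0,T];L^1\cap L^2)$, the functions $\alpha_t$, $\omega\alpha_t$, $\partial_t\alpha_t$ and $\omega^{-1/2}\partial_t\alpha_t$ are continuous in $\mathfrak h$. Hence $\xi_t\in\mathcal D(H_N)$ and, up to a real scalar in the generator,
\begin{equation}\label{gen}
i\partial_t\xi=\Big(\sum_j(D_{A_\Lambda}-\cA)_j^2+\frac1N\sum_{j<k}v(x_j-x_k)+H_f+N\av{j_K,\cA_\infty}\Big)\xi .
\end{equation}
Let $\sA$ and $\sE$ be the expectations in $\xi_t$ of $\cA_\infty$ and of the corresponding electric field. By the Cauchy-Schwarz inequality, $\|\nabla\sA\|^2+\|\sE\|^2\le2\beta^b$.

\begin{definition}
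The modulated energy is
\[
\beta^c=N^{-1}\av{\Psi_{N,t},H_N\Psi_{N,t}}-\Sigma-\mathcal E_M-\av{qhp+phq}-\av{E,\sE}-\av{\partial_tE,\sA}.
\]
\end{definition}

The last term makes sense because $\partial_tE\in\dot H^{-1}$. The relation to reduced density matrices is given by the following inequalities from \cite{LP}:
\begin{equation}\label{rdm}
\beta^a\le\Tr|\gamma-p|\le\sqrt{8\beta^a},\qquad\Tr\big|\gamma^{(0,1)}_{N,t}-\kb{u_t}{u_t}\big|\le3\beta^b+6\|u_t\|\sqrt{\beta^b}.
\end{equation}

To define the dressing, let $\zeta\in C_c^\infty(B_1;[0,1])$ be radial and equal to $1$ near $0$, and put
\[
g_1(x)=\frac{\zeta(x)}{4\pi|x|},\qquad g(x)=\Lambda^{1/2}g_1(\Lambda^{1/2}x).
\]
Then $-\Delta g+\kappa$ is the Dirac mass for some $\kappa=\Lambda^{3/2}\kappa_1(\Lambda^{1/2}\cdot)$ with $\kappa_1\in C_c^\infty(B_1)$. Constants may depend on $\zeta$ unless we say otherwise. Let $\fe_0=\Lambda^2/(4\pi^2N)$ be the vacuum expectation of $\cA^2$. For a vector field $F$ define
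\[
V[F]=F^2-\fe_0,\qquad Y[F]=-g*V[F],\qquad X[F]=\kappa*V[F],\qquad\text{so that}\quad\Delta Y=V-X .
\]
Fix a smooth positive $\theta$ with $\theta(y)=e^y$ for $|y|\le1$ and $\theta'(y)=0$ for $|y|\geq2$, and set
\[
\Theta=\theta(Y[\cA]),\qquad\fe=\fe_0-\int|\nabla Y[\cA](0)|^2d\mu .
\]
We show in the Appendix that $|\fe-\Sigma|\ls\delta^2$. For a real divergence-free $A\in H^2$, the renormalized kinetic energy of one charge is the form
\[
Q_A(\psi,\psi')=\av{(D_A-\cA)\psi,(D_A-\cA)\psi'}-\fe\av{\psi,\psi'},\qquad Q_A(\psi)=Q_A(\psi,\psi).
\]

\section{Preliminary estimates}\label{sec:prel}

\subsection{Vacuum fluctuations and shifts}

For a smooth divergence-free field $Z$ we write $V_0,Y_0,X_0$ for $V[Z],Y[Z],X[Z]$, and $U_0=\fe_0-\fe-|\nabla Y_0|^2$. Let $\varepsilon_0=1/100$.

\begin{definition}
A pair $(Z,s)$ is admissible if $1\le s\le N^{\varepsilon_0}$, if $Z=\curl G$ on $B_2$ for a smooth $G$, and if, with all norms on $B_2$,
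\begin{equation}\label{adm}
\begin{gathered}
\|G\|_\infty\le s\frac{\Lambda^{\varepsilon_0}}{\sqrt N},\quad\|Z\|_\infty\le s\frac{\Lambda^{1+\varepsilon_0}}{\sqrt N},\quad\|Y_0\|_\infty\le s\frac{\Lambda^{1/4+\varepsilon_0}}N,\quad\|\nabla Y_0\|_\infty\le s\frac{\Lambda^{1+\varepsilon_0}}N,\\
\|X_0\|_-\le s\delta,\qquad\|X_0Y_0\|_6\le s\delta^2,\qquad\|U_0\|_-\le s\Lambda^{1+\varepsilon_0}N^{-2}.
\end{gathered}
\end{equation}
\end{definition}

Put $\tau=s^2\delta\Lambda^{-1/10}$ and $\ell=1+\|\nabla Y_0\|_\infty$. Since $\Lambda\ls N^{4/3}$, admissible pairs satisfy
\begin{equation}\label{small}
\begin{gathered}
\|G\|_\infty^2+\|G\|_\infty\|\nabla Y_0\|_\infty+\ell\|Y_0\|_\infty+\ell\|U_0\|_-\ls\tau\ls N^{-1/10},\qquad\ell\|G\|_\infty\ls\sqrt\tau,\\
\ell^2\ls\Lambda,\qquad\|G\|_\infty^4\ls N^{-1.9},\qquad\|Z\|_\infty^2+|\fe|\ls N^{1.72}.
\end{gathered}
\end{equation}
A \emph{vacuum field} is a random field with the law of $\cA$ under $\mu$. The next lemma is proved in the Appendix.

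\begin{lemma}\label{lem:vac}
A vacuum field satisfies \eqref{adm} with a random $s\geq1$, each moment of which is bounded uniformly in $N$ and $\Lambda$.
\end{lemma}

\begin{lemma}\label{lem:coup}
Let $\Lambda\geq1$ be arbitrary and let $\xi\in L^2(\mu)$ be normalized, with values in any separable Hilbert space. If $\sigma$ has the law $\|\xi(\sigma)\|^2d\mu$, then $\cA=Z+\va$, where $Z$ is a vacuum field and
\[
\EE\|\nabla\va\|^2_{L^2(\R^3)}\le4N^{-1}\av{\xi,H_f\xi}.
\]
If the right side is finite, then $\va\in\dot H^1\subset L^6$. The decomposition respects the dyadic shells.
\end{lemma}

\begin{proof}
Let $f_\nu(\sigma_1,\dots,\sigma_\nu)^2$, with $f_\nu\geq0$, be the density of the first $\nu$ coordinates with respect to $\mu$. Then $\int|\partial_\nu f_\nu|^2d\mu\le\|\partial_\nu\xi\|^2$ by the Cauchy-Schwarz inequality. Let $z_\nu$ be the image of $\sigma_\nu$ under the increasing map that sends its conditional law, given $\sigma_1,\dots,\sigma_{\nu-1}$, to the standard Gaussian measure. The $z_\nu$ are independent standard Gaussians, and we let $Z$ be the field built from them.

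For a probability density $f^2$ relative to the Gaussian measure on $\R$, the quadratic cost of the increasing map is at most $2\int f^2\log f^2\le4\int|f'|^2$, by \cite{Ta} and \cite{Gr}. Applied to the conditional laws, this gives $\EE|\sigma_\nu-z_\nu|^2\le4\|\partial_\nu\xi\|^2$. Now use $\|\nabla\va\|^2\le N^{-1}\sum_\nu\omega_\nu|\sigma_\nu-z_\nu|^2$ and \eqref{dirichlet}.
\end{proof}

For a sequence $0\le w\in\ell^2(\mathbb Z^3)$ we define the following functions of $\cA$:
\begin{gather*}
\fm_n=\inf\big\{\|\cA(\cdot+n)-Z\|^2_{H^1(B_2)}+s^6\delta:(Z,s)\text{ admissible}\big\},\\
\fm(x)=\sum_n\chi_n(x)^2\fm_n,\qquad\fM=\Big(\sum_nw_n^2\fm_n^2\Big)^{1/2}.
\end{gather*}
As an infimum of continuous functions, $\fm_n$ is measurable. Constants may depend on $\|w\|_{\ell^2}$; for example $\sum w_n^2\fm_n\ls\fM$. We call $f$ \emph{controlled} if $\|\chi_nf\|_{H^2}\le w_n$ for all $n$.

\begin{lemma}\label{lem:m}
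We have $\EE\fM+\EE\av{\psi,\fm\psi}\le C\beta^b+C'\delta$, where $C$ does not depend on $\zeta$.
\end{lemma}

\begin{proof}
Write $\cA=Z+\va$ as in Lemma \ref{lem:coup}, and let $s_n$ be the variable of Lemma \ref{lem:vac} for $Z(\cdot+n)$. If $s_n\le N^{\varepsilon_0}$, the Sobolev inequality gives $\fm_n\le C\|\nabla\va\|^2+s_n^6\delta$. The complementary event has probability $O(N^{-k})$ for every $k$. On it we test the infimum with a fixed admissible pair $(Z_*,s_*)$ whose $H^1(B_2)$ norm is polynomial in $N$; a typical vacuum sample provides one. The moments of $\|Z\|_{H^1(n+B_2)}$ are also polynomial in $N$. Thus $\fm_n\le C\|\nabla\va\|^2+r_n$ with $\EE r_n^2\ls\delta^2$. This bounds $\EE\fM$ and $\EE\fm_n$. For the second term, apply the bound on $\EE\fm_n$ to the normalization of $\chi_n(x_1)\xi$ and sum over $n$.
\end{proof}

\subsection{One charge in a ball}

Let $\cA=Z+\va$ with $(Z,s)$ admissible, and let $A$ be bounded in $H^2$. We abbreviate $Q=Q_A$, $D=D_A$, $b=A+\va$, $\Theta_0=e^{Y_0}$ and
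\[
M=\|\va\|^2_{H^1(B_2)},\qquad m=M+s^6\delta,\qquad r=s^2\delta+\sqrt{\tau M}.
\]
By Young's inequality and $\tau\ls\min\{s^2\delta,N^{-1/10}\}$,
\begin{equation}\label{r}
r\ls\min\{m,\sqrt m\},\qquad r\sqrt{1+m}+r^2+\tau\le\vt m+C_\vt\delta .
\end{equation}
In this subsection $\psi$ is any element of $H^1_0(B_1)$. Let $\Pi_b=D_b+i\nabla Y_0=\Theta_0D_b\Theta_0^{-1}$ and
\[
\tn\psi^2=\|\Pi_\va\psi\|^2+(1+m)\|\psi\|^2 .
\]
As $A$ is bounded, replacing $\Pi_\va$ by $\Pi_b$ gives an equivalent norm. With $\tilde\psi=\psi/\Theta_0$, the diamagnetic, Sobolev and H\"older inequalities give
\begin{equation}\label{basic}
\|\nabla|\tilde\psi|\|+\|\psi\|_6\ls\|\Pi_b\psi\|,\quad\|\tilde\psi\|_{W^{1,3/2}}\ls\tn\psi,\quad\|D_b\psi\|+\|\psi\|_{W^{1,3/2}}\ls\ell\tn\psi .
\end{equation}
Integration by parts in $Z=\curl G$ yields the gauge covariant identity
\begin{equation}\label{curl}
\av{\psi,Z\cdot D_b\psi'}=-\int G\cdot\big(i\,\overline{D_b\psi}\times D_b\psi'+\bar\psi\psi'\curl b\big).
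\end{equation}

\begin{lemma}\label{lem:form}
We have $|Q(\psi)|\ls\tn\psi^2$ and $Q(\psi)\geq c_\vt\tn\psi^2-(\vt m+C_\vt)\|\psi\|^2$.
\end{lemma}

\begin{proof}
Let $\|\psi\|=1$ and $\varpi=\|\Pi_b\psi\|$. Since $\varpi^2=\|D_b\psi\|^2+\int(\Delta Y_0+|\nabla Y_0|^2)|\psi|^2$,
\[
Q(\psi)=\varpi^2-2\av{\psi,Z\cdot D_b\psi}+\int(X_0+U_0)|\psi|^2 .
\]
Insert $D_b=\Pi_b-i\nabla Y_0$ into \eqref{curl}. As $\nabla Y_0\times\nabla Y_0=0$ and $\|\psi\|_4^2\ls\varpi^{3/2}$, the second term is bounded by $C\|G\|_\infty\big(\varpi^2+\ell\varpi+(1+\sqrt M)\varpi^{3/2}\big)$. Next, $X_0|\psi|^2=X_0|\tilde\psi|^2+O(|X_0Y_0||\psi|^2)$ and $\||\tilde\psi|^2\|_{W^{1,6/5}}\ls\varpi\|\psi\|_3\ls\varpi^{3/2}$. So the third term is bounded by $C(s\delta+\ell\|U_0\|_-)\varpi^{3/2}$. Young's inequality gives
\[
|Q(\psi)-\varpi^2|\le\tfrac12\varpi^2+C\big(1+s^4\delta+\|G\|_\infty^4M^2\big).
\]
We use this if $M\le N^{7/4}$. Otherwise we expand $Q(\psi)=\|(\Pi_b-i\nabla Y_0-Z)\psi\|^2-\fe$ and get $|Q(\psi)-\varpi^2|\le\frac12\varpi^2+CN^{1.72}$. By \eqref{small}, in both cases
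\[
|Q(\psi)-\varpi^2|\le\tfrac12\varpi^2+C(1+s^4\delta+N^{-1/50}M),
\]
and both claims follow.
\end{proof}

In the next three lemmas $f,f'\in H^2$ have compact support in $B_1$.

\begin{lemma}\label{lem:res}
If $\|f\|_{H^2},\|f'\|_{H^2}\le1$, then
\begin{align}
\big|Q(\psi,\Theta_0f)-\av{\psi,D^2f}\big|&\ls(r+\sqrt\tau)\tn\psi+(\sqrt M+M)\|\psi\|,\label{res1}\\
Q(\Theta_0f',\Theta_0f)&=\av{f',(D^2-2\cA\cdot D+\Theta_0^2\va^2)f}+O(r\sqrt{1+m}).\label{res2}
\end{align}
Moreover, $|\av{f',\cA\cdot Df}|\ls\sqrt m$.
\end{lemma}

\begin{proof}
We first show
\begin{equation}\label{res0}
\big|Q(\psi,\Theta_0f)-\av{\psi,(D^2-2\cA\cdot D+\Theta_0\va^2)f}\big|\ls r\tn\psi .
\end{equation}
A computation gives
\[
\big((D-\cA)^2-\fe\big)\Theta_0f=\Theta_0\big(D^2-2\cA\cdot D+X_0+U_0+2Z\cdot\va+\va^2\big)f-2i\nabla\Theta_0\cdot(D_b-Z)f .
\]
There are six error terms, which we estimate by \eqref{small} and \eqref{basic}.
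\begin{enumerate}
\item $|\av{\psi,(\Theta_0-1)(D^2-2\va\cdot D)f}|\ls\tau(1+\sqrt M)\|\psi\|$.
\item Moving the curl off $G$,
\[
|\av{\psi,(\Theta_0-1)Z\cdot Df}|\ls\|G\|_\infty\big(\|Y_0\|_\infty\|\psi\|_{W^{1,3/2}}+\|\nabla Y_0\|_\infty\|\psi\|\big)\ls\tau\tn\psi .
\]
\item Since $X_0\Theta_0\psi=X_0\tilde\psi+O(|X_0Y_0\psi|)$, we have $|\av{\psi,\Theta_0(X_0+U_0)f}|\ls(s\delta+\ell\|U_0\|_-)\tn\psi$.
\item We have $\av{\psi,\Theta_0Z\cdot\va f}=\int G\cdot\curl(\Theta_0f\bar\psi\,\va)$ and $\nabla\psi\times\va=iD_\va\psi\times\va$. So this term is $O(\ell\|G\|_\infty\sqrt M\tn\psi)$.
\item We have $\av{\psi,\nabla\Theta_0\cdot D_bf}=-\int(\Theta_0-1)\dv(\bar\psi D_bf)$. This is bounded by
\[
C\|Y_0\|_\infty\big(\|D_b\psi\|\|D_bf\|+\|\psi\|\|D_b^2f\|\big)\ls\tau(1+\sqrt M)\tn\psi ,
\]
because $\|D_bf\|^2+\|D_b^2f\|\ls1+M$.
\item $\av{\psi,fZ\cdot\nabla\Theta_0}=\int\Theta_0\,G\cdot\big(\nabla(f\bar{\tilde\psi})\times\nabla\Theta_0\big)=O(\tau\tn\psi)$.
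\end{enumerate}
This proves \eqref{res0}. Now \eqref{res1} and the last claim follow from
\[
|\av{\psi,Z\cdot Df}|\ls\|G\|_\infty\|\psi\|_{W^{1,3/2}},\qquad\|\va\cdot Df\|\ls\sqrt M,\qquad\|\va^2f\|\ls M .
\]
For \eqref{res2}, take $\psi=\Theta_0f'$ in \eqref{res0} and note that $\tn{\Theta_0f'}\ls\sqrt{1+m}$. Then remove the factor $\Theta_0$ from the first two terms by item 1 and the first inequality of item 2, both with $\psi=f'$.
\end{proof}

\begin{lemma}\label{lem:convex}
We have
\begin{align*}
Q(\psi)\geq{}&\av{f,(D^2-2\cA\cdot D)f}+2\Re\av{\psi-f,D^2f}\\
&-C_\vt\|\psi-f\|^2-(\vt m+C_\vt\delta)\big(\|\psi\|^2+\|f\|_{H^2}^2\big).
\end{align*}
\end{lemma}

\begin{proof}
The first line on the right is $O\big((1+\sqrt m)(\|\psi\|^2+\|f\|^2_{H^2})\big)$. So the claim follows from Lemma \ref{lem:form} if $M$ exceeds a constant $M_\vt$. Otherwise let $\eta=\psi-\Theta_0f$ and expand
\[
Q(\psi)=Q(\Theta_0f)+2\Re Q(\eta,\Theta_0f)+Q(\eta).
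\]
Apply \eqref{res2} to the first term and drop the positive contribution of $\va^2$. Apply \eqref{res1} to the second term and Lemma \ref{lem:form} to the third. Since $M\le M_\vt$, the error from \eqref{res1} is at most
\[
c_\vt\tn\eta^2+\big(C_\vt(r^2+\tau)+\vt M\big)\|f\|_{H^2}^2+C_\vt\|\eta\|^2 .
\]
We conclude by $\|\eta-(\psi-f)\|\ls\tau\|f\|$ and \eqref{r}, after renaming $\vt$.
\end{proof}

We now pass from $\Theta_0$ to $\Theta$. We use that, for compactly supported $F=F'+F''$ in $H^1$,
\begin{equation}\label{cacc}
\int_{|F|\le t}|\nabla F|^2\le\|\nabla F'\|^2+2t\|\Delta F''\|_1 .
\end{equation}
This follows by pairing $\nabla F$ with the gradient of the truncation of $F$ at $\pm t$.

\begin{lemma}\label{lem:theta}
We have $\|\Theta-1\|_{L^\infty(B_1)}\le C\|g_1\|_{3/2}m+C'\delta$, where $C$ does not depend on $\zeta$. If $\|f\|_{H^2},\|f'\|_{H^2}\le1$, then $\tn{\Theta f}\ls\sqrt{1+m}$ and
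\[
|Q(\psi,\Theta f)-\av{\psi,D^2f}|\ls\sqrt m\,\tn\psi,\qquad|Q(\Theta f',\Theta f)-\av{f',(D^2-2\cA\cdot D)f}|\ls m .
\]
\end{lemma}

\begin{proof}
Since $Z\cdot\va=\dv(G\times\va)+G\cdot\curl\va$, the function $Y=Y[\cA]$ equals $Y_0+Y_1$ on $B_1$, where $Y_1=Y'+Y''$ and
\[
Y'=-2\dv\big(g*(1_{B_2}G\times\va)\big)-2g*(1_{B_2}G\cdot\curl\va),\qquad Y''=-g*(1_{B_2}\va^2).
\]
Young's inequality and the $L^2$ boundedness of convolution with $\nabla^2g$ give
\begin{gather*}
\|Y'\|_\infty+\|\nabla Y'\|+\Lambda^{1/2}\|Y'\|_1\ls\|G\|_\infty\sqrt M,\\
\|Y''\|_\infty\le C\|g_1\|_{3/2}M,\qquad\|\nabla Y''\|+\|\Delta Y''\|_1+\Lambda\|Y''\|_1\ls M .
\end{gather*}
The first claim follows from $|\Theta-1|\le C|Y|$ and \eqref{r}. By Lemmas \ref{lem:form} and \ref{lem:res}, the others follow from
\begin{equation}\label{diff}
\tn{(\Theta-\Theta_0)f}\ls\min\{m,\sqrt m\}.
\end{equation}
With $R=\Theta/\Theta_0-1$, the left side is $O(\|\nabla R\|+\sqrt{1+m}\,\|R\|_\infty)$, with norms on $B_1$. If $M$ is below a small constant, then $R=e^{Y_1}-1$ and $\|\nabla R\|+\|R\|_\infty\ls\min\{1,m\}$, which gives \eqref{diff}. Otherwise we use $|R|\ls1$ and
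\[
\Theta_0\nabla R=\theta'(Y)\nabla Y_1+\big(\theta'(Y)-\theta(Y)\big)\nabla Y_0 .
\]
The first term is supported in $\{|Y_1|\le3\}$, so its squared norm is $O(M)$ by \eqref{cacc}. The second is supported in $\{|Y_1|\geq1/2\}$, so its squared norm is $O(\ell^2\|Y_1\|_1)=O(M)$ by \eqref{small}. This proves \eqref{diff}.
\end{proof}

\subsection{One charge in the whole space}

Let $\fM<\infty$. For controlled $f$, Lemma \ref{lem:theta} implies
\begin{equation}\label{theta}
\|(\Theta-1)f\|+\|(\Theta-1)f\|_\infty\ls\min\{1,\fM\},\qquad\|(\Theta-1)f\|\le C\|g_1\|_{3/2}\fM+C'\delta ,
\end{equation}
with $C$ independent of $\zeta$. The $L^2$ bounds only need $\|\chi_nf\|\le w_n$.

For each $n$ choose an admissible pair with $m\le2\fm_n$, and denote the associated norm on $n+B_1$ by $\tn\cdot_n$. With $I=\sum_n|\nabla\chi_n|^2$ we have the localization formulas
\begin{equation}\label{IMS}
Q(\psi,\psi')=\sum_nQ(\chi_n\psi,\chi_n\psi')-\av{\psi,I\psi'},\quad\sum_n\chi_nD^2\chi_n=D^2+I,\quad\sum_n\chi_nD\chi_n=D .
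\end{equation}
By Lemma \ref{lem:form}, for a large constant $C_0$ the form $\cK(\eta)=Q_0(\eta)+C_0\av{\eta,(1+\fm)\eta}$ is comparable to $\sum_n\tn{\chi_n\eta}_n^2$, and
\begin{equation}\label{K}
|Q_A(\eta)|\ls\cK(\eta)\ls Q_A(\eta)+C\av{\eta,(1+\fm)\eta}.
\end{equation}

\begin{lemma}\label{lem:glob}
Let $\varphi,f,f'$ be controlled, $\|\varphi\|=\|\psi\|=1$ and $\cK(\psi)<\infty$. Put $\eta=\psi-\av{\varphi,\psi}\Theta\varphi$, $\mathcal R=\fM+\|q\psi\|^2$ and
\[
L_A(\psi)=\|D\varphi\|^2+2\Re\av{\psi,qD^2p\psi}-2\av{\varphi,\cA\cdot D\varphi}.
\]
Then $\av{\eta,(1+\fm)\eta}\ls\mathcal R+\av{\psi,\fm\psi}$ and, with $O=\kb f{f'}$,
\begin{align}
Q_A(\psi)-L_A(\psi)&\geq-\vt\big(\av{\psi,\fm\psi}+\fM\big)-C_\vt\big(\|q\psi\|^2+\delta\big),\label{g1}\\
|Q_A(\psi)-L_A(\psi)-Q_A(\eta)|&\ls\mathcal R+\sqrt{\fM\,\cK(\eta)},\label{g2}\\
\big|Q_A(\psi,\Theta O\Theta\psi)-\av{\psi,D^2O\psi}&+2\av{\varphi,\cA\cdot DO\varphi}\big|\ls\mathcal R+\cK(\eta).\label{g3}
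\end{align}
\end{lemma}

\begin{proof}
Let $c=\av{\varphi,\psi}$, so that $|c|^2=1-\|q\psi\|^2$ and $\eta=q\psi-c(\Theta-1)\varphi$. The first claim follows from \eqref{theta} and $\av{\varphi,\fm\varphi}\ls\fM$. We sum the local estimates of Lemmas \ref{lem:res} and \ref{lem:theta} by means of \eqref{IMS}. The terms containing $I$ cancel up to a factor $\Theta-1$, which is covered by \eqref{theta}. We obtain $|\av{f',\cA\cdot Df}|\ls\sqrt\fM$ and
\begin{equation}\label{g4}
|Q(\eta,\Theta f)-\av{\eta,D^2f}|\ls\sqrt{\fM\,\cK(\eta)},\qquad|Q(\Theta f',\Theta f)-\av{f',(D^2-2\cA\cdot D)f}|\ls\fM .
\end{equation}
Expanding $Q(c\Theta\varphi+\eta)$ gives \eqref{g2}. In the same way,
\[
Q(\psi,\Theta f)=\av{\psi,D^2f}-2\bar c\av{\varphi,\cA\cdot Df}+O(\fM+\cK(\eta)).
\]
Multiply this by $\av{\Theta f',\psi}=\av{f',\psi}+O(\min\{1,\fM\})$, and use $\av{f',\psi}=c\av{f',\varphi}+O(\|q\psi\|)$ in the term containing $\cA$. This gives \eqref{g3}.

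For \eqref{g1}, apply Lemma \ref{lem:convex} to $\chi_n\psi$ and $c\chi_n\varphi$ and sum over $n$. The terms containing $I$ add up to $-\av{q\psi,Iq\psi}$. Replacing $|c|^2$ by $1$ costs $C\|q\psi\|^2(1+\sqrt\fM)\le\vt\fM+C_\vt\|q\psi\|^2$.
\end{proof}

\subsection{Consequences of the Bose symmetry}

The first lemma is the basic estimate of the counting method \cite{Pi}.

\begin{lemma}\label{lem:two}
For a bounded operator $O_{12}$ on two charges let $O'=\Tr_2(O_{12}p_2)+\Tr_1(O_{12}p_1)$. Then
\[
\big|\av{O_{12}}-\av{\varphi^{\otimes2},O_{12}\varphi^{\otimes2}}-\Tr O'(\gamma-p)\big|\ls\|O_{12}\|(\beta^a+N^{-1}).
\]
\end{lemma}

\begin{proof}
Insert $(p_1+q_1)(p_2+q_2)$ on both sides. Terms with a $q$ on each side are $O(\|O_{12}\|\beta^a)$. Terms with at most one $q$ give the stated expression, up to such errors. There remain $\av{p_1p_2O_{12}q_1q_2}$ and a term of the adjoint type. By symmetry the former equals
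\[
(N-1)^{-1}\Big\langle\sum_{j\geq2}q_jO_{1j}^*p_1p_j\xi,\,q_1\xi\Big\rangle .
\]
The squared norm of the sum is at most $\|O_{12}\|^2(N+N^2\beta^a)$, because in each off-diagonal term both $q$'s can be moved onto $\xi$.
\end{proof}

Let $\cA^>$ be the part of $\cA$ with $\Lambda/2\le|k|\le\Lambda$.

\begin{lemma}\label{lem:sum}
Let $\Lambda\geq1$ be arbitrary, $f$ controlled and $k$ a function supported in $B_1$. Let $F_y,F'\in L^2(\R^3)$ be field dependent, with $\|F'\|\ls1$ and $|F_y(x)|\ls|f(x)||k(x-y)||\cA(y)|$. If $S_y$ is $\kb{F_y}{F'}$ or its adjoint, then
\[
\int\Big\|\frac1N\sum_j(S_y)_j\xi\Big\|^2dy\ls\big(N^{-1}\|k\|_2^2+\|k\|_{6/5}^2\big)\Big(\frac{\Lambda^2}N+\beta^b\Big).
\]
The same holds with $\cA^>$ in place of $\cA$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and let $\Phi=\int\kb{F_y}{F_y}dy$. In terms of creation and annihilation operators for the charges, $\sum_j(S_y)_j$ is $c^*(F_y)c(F')$ or $c^*(F')c(F_y)$. The commutation relations bound the integral at fixed $\sigma$ by $C(N^{-1}\Tr\Phi+\|\Phi\|)\|\xi(\sigma)\|^2$. Decomposing $f=\sum\chi_n^2f$ and using the inequalities of H\"older and Young, we get
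\[
N^{-1}\Tr\Phi+\|\Phi\|\ls\big(N^{-1}\|k\|_2^2+\|k\|^2_{6/5}\big)\sum_nw_n^2\|\cA\|^2_{L^6(n+B_2)} .
\]
Finally, $\EE\|\cA\|^2_{L^6(n+B_2)}\ls\Lambda^2/N+\beta^b$ by Lemma \ref{lem:coup}, and likewise for $\cA^>$.
\end{proof}

\section{Estimates on the time derivative}\label{sec:time}

For a regular solution, $\varphi$ and $qh\varphi$ belong to $C([0,T];H^2)\cap C^1([0,T];L^2)$. At each time we choose $w$, uniformly bounded in $\ell^2$, so that these two functions are controlled and their time derivatives satisfy $\|\chi_n\,\cdot\,\|\le w_n$. From now on $D=D_{A_\Lambda}$ and $Q=Q_{A_\Lambda}$, $\psi$ is the slice of $\xi_t$, and
\[
\Gamma=\beta^a+\beta^b+\delta_K+\EE\cK(\eta).
\]
This is finite, and $\EE(\mathcal R+\av{\psi,\fm\psi})\ls\beta^a+\beta^b+\delta$ by Lemma \ref{lem:m}.

We write out the computations for $K=\Lambda$. If $K=\infty$, some of the classical quantities appear without the index $\Lambda$. Because
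\[
\|A-A_\Lambda\|_{H^1}+\|E-E_\Lambda\|\ls\Lambda^{-2},\qquad\|\sA-\sA_\Lambda\|\ls\Lambda^{-1}\sqrt{\beta^b},
\]
this changes each formula by at most $C(\Lambda^{-2}+\Lambda^{-1}\sqrt{\beta^b})\le\vt\beta^b+C_\vt\Lambda^{-2}$, which is allowed in all estimates below.

\subsection{Lower bound on $\beta^c$}

\begin{lemma}\label{lem:coer}
There is a constant $C_1$, independent of $\zeta$, such that $\beta^b\le2\beta^c+C_1(\beta^a+\delta_K)$. Moreover, $\Gamma\ls\beta^c+C(\beta^a+\delta_K)$.
\end{lemma}

\begin{proof}
The Weyl shift gives $N^{-1}\av{\Psi_{N,t},H_f\Psi_{N,t}}=\beta^b+\|u\|^2+\av{-\Delta A,\sA}+\av{E,\sE}$. With \eqref{MS} we obtain
\[
\beta^c=\beta^b+\EE\big(Q(\psi)-L_{A_\Lambda}(\psi)\big)+\fe-\Sigma+\Big[\tfrac{N-1}{2N}\av{v_{12}}-\tfrac12\av{\rho,v*\rho}-2\Re\av{q(v*\rho)p}\Big],
\]
where $v_{12}=v(x_1-x_2)$. By (A1),
\begin{equation}\label{v}
\sup_y\|v(\cdot-y)f\|\ls\|f\|+\|f\|_\infty .
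\end{equation}
Hence $O_{12}=v_{12}-q_1q_2v_{12}q_1q_2$ is bounded. It satisfies $O_{12}\le v_{12}$ and $O'=2v*\rho$. By Lemma \ref{lem:two} the square bracket is at least $-C(\beta^a+N^{-1})$.

The first claim now follows from \eqref{g1} with small $\vt$ and Lemma \ref{lem:m}. It does not involve $\zeta$, so we may prove it with one fixed $\zeta$. The second claim follows from the first together with \eqref{g2} and \eqref{K}.
\end{proof}

\subsection{Bound on $d_t\beta$}

Let $C_2=C_1+1$ and $O=qhp+phq+C_2p$. Our functional is
\[
\beta=\beta^c+C_2\beta^a+\av O-\av{\Theta O\Theta}.
\]
By \eqref{theta} and Lemma \ref{lem:m}, $|\av O-\av{\Theta O\Theta}|\le C\|g_1\|_{3/2}\beta^b+C'\delta$ with $C$ independent of $\zeta$. We now fix $\zeta$ with support so small that $C\|g_1\|_{3/2}\le1/4$. Then Lemma \ref{lem:coer} gives $\beta^a+\beta^b/4\le\beta+C\delta_K$, and hence
\begin{equation}\label{Gbeta}
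\Gamma\ls\beta+C\delta_K .
\end{equation}

\begin{lemma}\label{lem:dt}
We have $|d_t\beta|\ls\Gamma$.
\end{lemma}

\begin{proof}
By conservation of both energies,
\[
-d_t\beta=d_t\av{\Theta O\Theta}+d_t\big(\av{E,\sE}+\av{\partial_tE,\sA}\big).
\]

\emph{The charges.} The operator $\tilde O=\Theta O\Theta$ acts on the first charge and is a multiplication operator in $\sigma$. So it commutes with the kinetic energies of the other charges and with the last term of \eqref{gen}. By \eqref{dirichlet} and symmetry,
\begin{equation}\label{heis}
d_t\av{\tilde O}=\av{\partial_t\tilde O}-2\Im\EE\,Q(\psi,\tilde O\psi)+\tfrac{N-1}N\av{i[v_{12},\tilde O_1]}-2\Im\Big\langle\sD\xi,\frac1N\sum_j(\sD\tilde O)_j\xi\Big\rangle .
\end{equation}
Lemma \ref{lem:theta} and the next estimate show that $\tilde O_1\xi$ lies in the form domains used here. We have
\begin{equation}\label{grad}
\sD\Theta(x)=-(2/N)^{1/2}\,\theta'(Y[\cA](x))\,P^\perp\big(g(x-\cdot)\cA\big)_\Lambda .
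\end{equation}
Since $\|g\|_2^2\ls\Lambda^{-1/2}$ and $\|g\|_{6/5}^2\ls\Lambda^{-3/2}$, Lemma \ref{lem:sum} bounds the last term of \eqref{heis} by
\[
C\sqrt{\beta^b}\,\big(\Lambda^{3/2}N^{-2}+\Lambda^{1/2}N^{-1}+\beta^b\big)^{1/2}\ls\Gamma .
\]
In the first and third terms we may replace $\Theta$ by $1$, by \eqref{theta} and \eqref{v}. We apply Lemma \ref{lem:two} to $i[v_{12},O_1]$, and \eqref{g3} to the second term. With $\rho_\gamma$ the density of $\gamma$, we find
\[
d_t\av{\tilde O}=\av{\partial_tO+i[h,O]}-2\Im\av{h'\varphi,O\varphi}+O(\Gamma),\qquad h'=-2\sA_\Lambda\cdot D+v*(\rho_\gamma-\rho).
\]
Since $\partial_tp+i[h,p]=0$, the first term is $2\Re\av{q(2E_\Lambda\cdot D+v*\partial_t\rho)p}$. Since $O\varphi-i\partial_t\varphi$ is a real multiple of $\varphi$, the second is $4\Re\av{\partial_t\varphi,\sA_\Lambda\cdot D\varphi}-\Tr\,(v*\partial_t\rho)(\gamma-p)$. The terms containing $v$ cancel up to $O(\beta^a)$. Thus
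\begin{equation}\label{part}
d_t\av{\Theta O\Theta}=4\Re\av{qE_\Lambda\cdot Dp}+4\Re\av{\partial_t\varphi,\sA_\Lambda\cdot D\varphi}+O(\Gamma).
\end{equation}

\emph{The field.} Define the many-body current $J$ by $\av{F,J}=2\Re\av{F\cdot(D-\cA)}$. The commutation relations and \eqref{gen} give, in the weak sense,
\[
\partial_t\sA=-\sE,\qquad\partial_t\sE=-\Delta\sA-P^\perp(J_\Lambda-j_K).
\]
Together with $\partial_t^2E=\Delta E-P^\perp\partial_tj_K$ this yields
\[
d_t\big(\av{E,\sE}+\av{\partial_tE,\sA}\big)=-\av{E_\Lambda,J-j}-\av{\partial_tj,\sA_\Lambda}.
\]
Now $2\av{E_\Lambda,J}=\EE\big(Q_{A_\Lambda-E_\Lambda}(\psi)-Q_{A_\Lambda+E_\Lambda}(\psi)\big)$. Applying \eqref{g2} and \eqref{K} to both backgrounds, we get
\[
\av{E_\Lambda,J-j}=4\Re\av{qE_\Lambda\cdot Dp}-2\av{\rho E_\Lambda,\sA_\Lambda}+O(\Gamma).
\]
On the other hand, $\av{\partial_tj,\sA_\Lambda}=4\Re\av{\partial_t\varphi,\sA_\Lambda\cdot D\varphi}+2\av{\rho E_\Lambda,\sA_\Lambda}$. So the contribution of the field cancels \eqref{part} up to $O(\Gamma)$.
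\end{proof}

\section{Initial conditions}\label{sec:init}

\begin{lemma}\label{lem:init}
We always have $\beta(0)\ls d_N$. If $F=\Theta\varphi_0/\|\Theta\varphi_0\|$ and $\xi_0(\sigma)=F(\sigma)^{\otimes N}$, then $d_N\ls\delta_K$ and $\|\xi_0-\varphi_0^{\otimes N}\otimes\Omega\|^2\ls\delta$.
\end{lemma}

\begin{proof}
The first claim follows from $|\av{qhp+phq}|+\beta^a\ls a_N$ and $|\av{E,\sE}|+|\av{\partial_tE,\sA}|\ls\sqrt{b_N}$.

In the state $F^{\otimes N}$, $\cA$ is a vacuum field. So $\EE\cA=0$, and $\EE\fM\ls\delta$ by Lemma \ref{lem:m} applied to the vacuum. Since $\Theta$ is bounded above and below, \eqref{theta} gives $a_N\ls\EE\|F-\varphi_0\|\ls\delta$. Since $\Theta$ is real, $\av{F,\sD F}=0$. Therefore \eqref{grad} gives
\[
b_N=\EE\|\sD F\|^2\ls\EE\|\varphi_0\,\sD\Theta\|^2\ls N^{-1}\|g\|_2^2\,\fe_0\ls\delta^2 .
\]
Hence the field energy per particle is $\|u_0\|^2+O(\delta)$. By \eqref{g4} and \eqref{theta}, $\EE\,Q(F)=\|D\varphi_0\|^2+O(\delta)$. The interaction energy per particle is at most $\frac12\av{\rho,v*\rho}+C\,\EE\|F-\varphi_0\|$. So the state lies in the form domain and $c_N\ls\delta_K$. Finally, $\av{F,\varphi_0}>0$ implies
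\[
\|\xi_0-\varphi_0^{\otimes N}\otimes\Omega\|^2=\EE\big(2-2\av{F,\varphi_0}^N\big)\le N\,\EE\|F-\varphi_0\|^2\ls N\,\EE\,Y[\cA](0)^2\ls\frac{\Lambda^{1/2}}N\le\delta ,
\]
where we used \eqref{var}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:p1}

Lemma \ref{lem:dt}, \eqref{Gbeta} and Gronwall's inequality give $\Gamma(t)\ls\beta(0)+C\delta_K\ls d_N$. With \eqref{rdm} this proves (i). Part (ii) is Lemma \ref{lem:init}.

For the product state, $a_N=b_N=0$ and the energy per particle is at most $\mathcal E_M+\fe_0+C\delta_K$. So $c_N\le c_*\Lambda^2/N^2+C\delta_K$. The last claim of (iii) follows by comparison with the state from (ii): the evolution is unitary, and the trace distance of reduced density matrices is at most twice the norm distance of the states. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:p2}

Suppose that the integral tends to zero along a subsequence. We make no Weyl shift, and we regard $\xi=(\Psi_{N,t})_{0\le t\le T}$ as a unit vector of $L^2([0,T],dt/T;\mathcal H^{(N)})$. Thus $\av\cdot$ and $\EE$ include a time average. Let $\beta^>$ be the part of $\beta^b=N^{-1}\av{H_f}$ that comes from $|k|\geq\Lambda/2$. After a translation, there is $f\in C_c^\infty(B_{1/10})$ with $\av{f,\varphi_0}\ne0$. Our supposition implies
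\begin{equation}\label{contra}
\beta^b\ls1,\qquad\beta^>\to0,\qquad\liminf\EE|\av{f,\psi}|^2>0 .
\end{equation}
In this section $Q$ is the form with $A=0$ and with $\fe_0$ in place of $\fe$. For a bounded real field-dependent function $\phi(x)$ let $F=\phi f$. We integrate \eqref{heis} in time with $\tilde O=i\kb Ff-i\kb fF$ and obtain
\begin{equation}\label{virial}
\big|\Re\EE\big[Q(\psi,F)\av{f,\psi}-Q(\psi,f)\av{F,\psi}\big]\big|\ls\sup|\phi|+\Big|\Big\langle\sD\xi,\frac1N\sum_j(\sD\tilde O)_j\xi\Big\rangle\Big| .
\end{equation}
We shall choose $\phi$ to contradict this. Passing to a further subsequence, we distinguish two cases.

\subsection{The case $\Lambda\le N^4$}

Let $\lambda=\Lambda^2N^{-2}$ if $\Lambda\le N^2$, and $\lambda=\Lambda^2N^{-7/4}$ otherwise. For a large constant $L$ put
\[
P=L(\lambda\Lambda)^{1/3},\qquad\Xi=N^{-1}\Lambda^{1/2}P^{3/2}=L^{3/2}\lambda^{1/2}\Lambda/N .
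\]
Constants in $\ls$ and $O(\cdot)$ do not depend on $L$, and $o(\cdot)$ refers to $N\to\infty$ at fixed $L$. From $\Lambda\gtrsim N^{4/3}$ we get, for large $N$,
\begin{equation}\label{par}
\begin{gathered}
\sqrt N\le P\le L\Lambda N^{-7/12},\qquad\Xi\geq\Lambda^2/N^2\gtrsim\Lambda^{1/2},\qquad\Xi\gtrsim\lambda^{1/2}N^{1/3},\\
P\ls L^{-1/2}\Xi,\qquad P^2\le N\Xi,\qquad P^2\Lambda^{-1/2}\ls L^{1/2}\Xi .
\end{gathered}
\end{equation}
Write $\cA=Z+\va$ by Lemma \ref{lem:coup} and let $M=\|\nabla\va\|^2$, so that $\EE M\ls1$. Define
\[
k_P=P^3\chi(P\,\cdot),\qquad\Upsilon=\Xi^{-1}k_P*\big((\cA^>)^2-\tfrac34\fe_0\big),\qquad Y_*=(1-\Delta)^{-1}V_0 ,
\]
and let $\Upsilon_0$ be $\Upsilon$ with $Z^>$ in place of $\cA^>$. Fix a sufficiently small $\varepsilon>0$ and write $X\prec Y$ for $X\le C_LN^{C\varepsilon}Y$. By Lemma \ref{lem:gauss}, there is a \emph{good event}, of probability $1-O(N^{-k})$ for every $k$, on which $\|\Upsilon_0\|_\infty\le N^\varepsilon$ and
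\begin{gather*}
\Lambda\|G\|_\infty+\|Z\|_\infty+\|Z^>\|_\infty\prec\frac\Lambda{\sqrt N},\qquad\|\nabla\Upsilon_0\|_\infty\prec P,\\
\|Y_*\|_{W^{1,\infty}}\prec\frac\Lambda N,\qquad\big\||\nabla Y_*|^2-\EE|\nabla Y_*|^2\big\|_-\prec\frac\Lambda{N^2},
\end{gather*}
with all norms on $B_2$. We choose $\phi=\phi_N(\Upsilon)$, where $\phi_N$ is smooth, $|\phi_N'|\le1$, $\phi_N(y)=y$ for $|y|\le2N^\varepsilon$, and $\phi_N'(y)=0$ for $|y|\geq3N^\varepsilon$.

\emph{Step 1: the kinetic energy.} Let $\eta\in H^1_0(B_1)$ be normalized and $\varpi=\|D_\va\eta\|$. On the good event, \eqref{curl} and $V_0=Y_*-\Delta Y_*$ give
\[
Q(\eta)\geq\varpi^2-C\|G\|_\infty(\varpi^2+\sqrt M\varpi^{3/2})-\|Y_*\|_\infty-2\varpi\|\eta\nabla Y_*\| .
\]
If $\Lambda\le N^2$, then $\|\eta\nabla Y_*\|^2\le C\Lambda^2/N^2+CN^{C\varepsilon}\varpi^{3/2}$. Otherwise $\|\eta\nabla Y_*\|^2\le\lambda$. Hence $Q(\eta)\geq\frac12\varpi^2-C\lambda-C\|G\|^4_\infty M^2$. On any event, $Q(\eta)\geq\frac12\varpi^2-\|Z\|_\infty^2-\fe_0$. Bounding a minimum by the geometric mean, we find on the good event
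\[
Q(\eta)\geq\tfrac12\varpi^2-C\lambda(1+M).
\]
Apply these bounds to $\chi_n\psi$. For $n=0$ we use the coupling above, and for $n\ne0$ the coupling of the normalization of $\chi_n(x_1)\xi$. By \eqref{IMS} and \eqref{enhyp}, $\sum_n\EE\,Q(\chi_n\psi)\ls\lambda$. Therefore
\begin{equation}\label{kin}
\EE\varpi_*^2\ls\lambda,\qquad\text{where}\quad\varpi_*=\|D_\va\chi\psi\|+\sqrt M+1\gtrsim\|\chi\psi\|_{W^{1,3/2}} .
\end{equation}
On the left of \eqref{virial} we may replace $\psi$ by $\chi\psi$. Steps 2 and 3 take place on the good event.

\emph{Step 2: removal of the shift.} On $B_1$ we have $\Upsilon=\Upsilon_0+\Upsilon_1$, where
\[
\Upsilon_1=\Xi^{-1}k_P*V_1,\qquad V_1=1_{B_2}\big(2Z^>\cdot\va^>+(\va^>)^2\big).
\]
Since $\|\va^>\|\ls\sqrt M/\Lambda$, we have $\|V_1\|\prec N^{-1/2}(1+M)$. The function $R=\phi-\Upsilon_0$ satisfies $|R|\ls\min\{N^\varepsilon,|\Upsilon_1|\}$ and
\[
\nabla R=\phi_N'(\Upsilon)\nabla\Upsilon_1+(\phi_N'(\Upsilon)-1)\nabla\Upsilon_0 .
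\]
The two terms are supported in $\{|\Upsilon_1|\le4N^\varepsilon\}$ and $\{|\Upsilon_1|\geq1\}$ respectively. By \eqref{cacc} and \eqref{par},
\begin{equation}\label{R}
\|\Delta\Upsilon_1\|+\|\nabla R\|^2+N^{-1}\Lambda^2\|R\|^2\prec N^{1/2}(1+M).
\end{equation}
Expanding $Q$ and using $V_0=Y_*-\Delta Y_*$, we get
\[
|Q(\psi,Rf)|\prec\Big(\varpi_*+\frac\Lambda N\Big)\Big(\|D_\va Rf\|+\frac\Lambda{\sqrt N}\|R\|\Big)\prec\Big(\varpi_*+\frac\Lambda N\Big)N^{1/4}\sqrt{1+M}.
\]
The expectation is $\prec\lambda^{1/2}N^{1/4}$, and hence $o(\Xi)$.

\emph{Step 3: the main term.} We have
\begin{align*}
Q(\psi,\Upsilon_0f)={}&\av{\psi,V_0\Upsilon_0f}-\av{\psi,f\Delta\Upsilon_0}+\av{\psi,\Upsilon_0D_\va^2f}\\
&-2i\av{\psi,\nabla\Upsilon_0\cdot D_\va f}-2\av{\psi,Z\cdot D_\va\Upsilon_0f}.
\end{align*}
We estimate the expectations of the errors by Lemma \ref{lem:gauss}, \eqref{par} and \eqref{kin}.
\begin{itemize}
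\item The first term is $\EE(V_0\Upsilon_0)\av{\psi,f}$, up to an error $O(\varpi_*\|V_0\Upsilon_0-\EE(V_0\Upsilon_0)\|_-)$ of expectation $O(\lambda^{1/2}\Lambda/N)=O(L^{-3/2}\Xi)$.
\item In the second term, \eqref{R} lets us replace $\Upsilon_0$ by $\Upsilon$ at a cost $o(\Xi)$.
\item The third term is $\prec1+M$.
\item The fourth term is $O(\|\nabla\Upsilon_0\|_6(1+\sqrt M))$, with expectation $O(P)=O(L^{-1/2}\Xi)$.
\item By \eqref{curl}, the fifth term is $\prec N^{-1/2}\varpi_*(P+\sqrt M)$, with expectation $o(\Xi)$.
\end{itemize}
Likewise, $|Q(\psi,f)|\ls\varpi_*(\|V_0\|_-+1+\sqrt M)$ and $\|F\|\ls\min\{N^\varepsilon,\|\Upsilon_0\|+\|R\|\}$. So the second product in \eqref{virial} contributes $O(L^{-3/2}\Xi)+o(\Xi)$.

\emph{Step 4: the bad event.} Here we do not split $\Upsilon$. We apply \eqref{cacc} to $\Upsilon$ itself, with its source restricted to $B_2$. This gives
\[
|Q(\psi,F)|+|Q(\psi,f)|\,\|F\|\prec(\varpi_*+\mathcal Z)(\sqrt M+\mathcal Z),\qquad\|f\Delta\Upsilon\|\ls\mathcal Z+N^{1/3}M,
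\]
where $\mathcal Z$ depends only on $Z$ and has moments polynomial in $N$. So this event contributes $o(\Xi)$. Since $\EE(V_0\Upsilon_0)\gtrsim\Xi$, the left side of \eqref{virial} is at least
\begin{equation}\label{lower}
c\,\Xi\,\EE|\av{f,\psi}|^2-CL^{-1/2}\Xi-o(\Xi)-\big|\av{(\Delta\Upsilon)\kb ff}\big| .
\end{equation}

\emph{Step 5: hard photons.} Split $\cA^>=\cA^++\cA^-$ into its annihilation and creation parts. Then
\[
(\cA^>)^2-\tfrac34\fe_0=\cA^-\cdot\cA^>+\cA^>\cdot\cA^+,\qquad\int\|\cA^+(y)\xi\|^2dy\ls\Lambda^{-2}\beta^> .
\]
We symmetrize over the charges and apply Lemma \ref{lem:sum} with $k=\Xi^{-1}\Delta k_P$. Since $P^2\geq N$, the last term of \eqref{lower} is $O(P^2\Lambda^{-1/2}\sqrt{\beta^>})=o(\Xi)$. Next, $\sD\tilde O$ only has components in the shell of $\cA^>$. So Lemma \ref{lem:sum} with $k=\Xi^{-1}k_P$ bounds the right side of \eqref{virial} by $C(N^\varepsilon+\sqrt{\Lambda\beta^>})=o(\Xi)$. For large $L$, this and \eqref{lower} contradict \eqref{contra}.

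\subsection{The case $\Lambda>N^4$}

Let $s_0^2=\fe_0/4$ be the vacuum variance of the first component $\cA^>_1(x)$, and choose $\phi=\cos(\cA_1^>/s_0)-e^{-1/2}$. Then $\|\sD\phi(x)\|^2\ls\Lambda$, so the right side of \eqref{virial} is $O(\sqrt{N\Lambda})=o(s_0^2)$. The left side is $|\Re\av{\mathcal W}|$, where
\[
\mathcal W=\kb{D_\cA^2F}f-\kb{D_\cA^2f}F .
\]
At fixed $\sigma$ the norm of $\mathcal W$ is $O(1+\|\cA\|_4^2+s_0^{-2}\|\nabla\cA^>\|_4^2+s_0^{-1}\|\Delta\cA^>\|)$, with norms on $B_1$. By Lemma \ref{lem:coup}, this function of $\sigma$ is bounded as a form by $C(\Lambda^2+H_f)$.

Let $\mathcal P$ project onto the vacuum of the modes of $\cA^>$. It commutes with $H_f$, and $\|(1-\mathcal P)\xi\|^2\ls N/\Lambda$. By the Cauchy-Schwarz inequality,
\[
|\av{\mathcal W}-\av{\mathcal P\mathcal W\mathcal P}|\ls\Lambda\sqrt{N\Lambda}=o(s_0^2).
\]
The operator $\mathcal P\mathcal W\mathcal P$ is obtained by taking the Gaussian average over $\cA^>$. As $\phi$ is even and centred, only the term $(\cA^>)^2$ of $D_\cA^2$ survives. The first part of $\mathcal W$ gives $-e^{-1/2}s_0^2\kb ff$. The second has the kernel $s_0^2f(x)\bar f(x')c(\Lambda(x-x'))$ for a fixed bounded function $c$ that vanishes at infinity, so its norm is $o(s_0^2)$. Hence $\EE|\av{f,\psi}|^2\to0$, which contradicts \eqref{contra}. \qed

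\section{Appendix}

Let $Z$ be a vacuum field, with $\Lambda\geq1$ arbitrary. We say that a random variable has \emph{size} $b$ if its $L^k$ norm is at most $C_kb$ for each finite $k$. Norms in $x$ are taken on $B_2$, $\varepsilon>0$ is arbitrary, and $p$ denotes a wave vector. The spectral densities of $Z$ and $V_0$ are
\[
\hat C(k)=\frac{1_{|k|\le\Lambda}}{2(2\pi)^3N|k|}\Big(1-\frac{k\otimes k}{|k|^2}\Big),\qquad S(p)=2\int\Tr\hat C(k)\hat C(p-k)\,dk\ls\frac\Lambda{N^2}1_{|p|\le2\Lambda}.
\]
We use hypercontractivity and the product formula for Wiener chaos \cite{Ja}.

\begin{lemma}\label{lem:gauss}
\begin{itemize}
\item[(a)] Let $F$ be a centred stationary field, polynomial of degree at most four in $Z$, with spectral density $S_F$ supported in $|p|\le4\Lambda$. Then $\|F\|_k$, for finite $k$, and $\Lambda^{-\varepsilon}\|F\|_\infty$ have size $(\int S_F)^{1/2}$. The norm $\|F\|_-$ has size $(\int S_F(p)(1+p^2)^{-1}dp)^{1/2}$.
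\item[(b)] $Z=\curl G$ on $B_2$, where $\|G\|_\infty$ has size $N^{-1/2}\Lambda^\varepsilon$.
\item[(c)] If $F=m(-i\nabla)V_0$ is real and $|m(p)|\ls|p|^{-1}$, then $\|F^2-\EE F^2\|_-$ has size $\Lambda^{1+\varepsilon}N^{-2}$.
\item[(d)] In Section \ref{sec:p2}, $\|\Upsilon_0\|_6$, $\|\nabla\Upsilon_0\|_6$ and $\|V_0\|_-+\|V_0\Upsilon_0-\EE(V_0\Upsilon_0)\|_-$ have sizes $1$, $P$ and $\Lambda/N$ respectively. Moreover, $\EE(V_0\Upsilon_0)$ is comparable to $\Xi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By hypercontractivity, $F(x)$ and $\Lambda^{-1}\nabla F(x)$ have size $(\int S_F)^{1/2}$. Integrate over $B_2$, and use $\|F\|_\infty\ls\|F\|_k^{1-3/k}\|F\|_{W^{1,k}}^{3/k}$ with $k$ large. For $\|F\|_-$, write $F=F'-\dv\nabla F'$ with $F'=(1-\Delta)^{-1}F$.

(b) Let $Z'$ be the part of $Z$ with $|k|\le1$, and take
\[
G(x)=\curl(-\Delta)^{-1}(Z-Z')(x)+\int_0^1Z'(tx)\times tx\,dt .
\]
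The first term has variance $O(N^{-1}\log2\Lambda)$, and $Z'$ has variance $O(N^{-1})$. Now apply (a).

(c) The fourth chaos component of $F^2$ has spectral density at most $CS_F*S_F\ls\Lambda^2N^{-4}|p|^{-1}$. The second chaos component is a Wick product of two factors $Z$, with wave vectors $k$ and $l$, and with a multiplier bounded by
\[
\frac CN\int_{|n|\le\Lambda}\frac{dn}{|n||k+n||l-n|}\ls\frac1N\Big(\log\frac{2\Lambda}{|k|}\,\log\frac{2\Lambda}{|l|}\Big)^{1/2}.
\]
Its spectral density is thus at most $CN^{-4}\int_{|k|\le\Lambda}|k|^{-2}\log^2(2\Lambda/|k|)\,dk\ls\Lambda N^{-4}$. Both densities are $O(\Lambda^2N^{-4}|p|^{-1})$ on $|p|\le4\Lambda$, and (a) applies.

(d) The spectral density of $\Upsilon_0$ is $O(P^{-3}|\tilde\chi(p/P)|^2)$. With (a), this gives the claims on $\Upsilon_0$ and $\nabla\Upsilon_0$. The fourth chaos component of $V_0\Upsilon_0$ has spectral density at most $C\|S\|_\infty\EE\Upsilon_0^2\ls\Lambda N^{-2}$. The second chaos component has a multiplier bounded by $CP^3/(\Xi N\Lambda)=C(P/\Lambda)^{3/2}\ls1$. So its density, like that of $V_0$, is also $O(\Lambda N^{-2})$, and (a) gives the size $\Lambda/N$.

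Finally, the covariance of $V_0$ and $(Z^>)^2$ is $N^{-2}\Lambda^4c(\Lambda x)$ for a fixed continuous $0\le c\in L^1$ with $c(0)>0$. Hence $\EE(V_0\Upsilon_0)=\Xi\int c(y)\chi(Py/\Lambda)\,dy$, which is comparable to $\Xi$ since $P\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vac}]
The multiplier of convolution with $g$ is $\hat g(p)=(1-\hat\kappa(p))/p^2=O((\Lambda+p^2)^{-1})$, and $\hat\kappa$ decays rapidly on the scale $\Lambda^{1/2}$. The bound on $S$ gives
\begin{equation}\label{var}
\EE Y_0^2\ls\frac{\Lambda^{1/2}}{N^2},\qquad\EE|\nabla Y_0|^2\ls\frac{\Lambda^2}{N^2},\qquad\EE X_0^2\ls\frac{\Lambda^{5/2}}{N^2},\qquad\int S(p)\frac{|\hat\kappa(p)|}{p^2}dp\ls\delta^2 .
\end{equation}
By Lemma \ref{lem:gauss} (a)--(c) and H\"older's inequality, each norm in \eqref{adm} has the size of the factor that multiplies $s$. We take for $s$ the maximum of $1$ and the seven ratios.
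\end{proof}

Lastly, $\fe_0-\Sigma=\int S(p)p^{-2}dp$ and $\fe_0-\fe=\int S(p)(1-\hat\kappa(p))^2p^{-2}dp$. So \eqref{var} also gives $|\fe-\Sigma|\ls\delta^2$.

\end{document}
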